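\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,booktabs}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\KL}{D_{\rm KL}}

\title[Normal approximation of random orthogonal matrices]
{A Short Proof of the Jiang--Ma Thresholds for the Normal Approximation of
Random Orthogonal Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Z_n$ be the $p\times q$ corner of a uniformly distributed $n\times n$
orthogonal matrix, and let $G_n$ be a standard Gaussian matrix of the same
shape. Jiang and Ma proved that the total variation, Hellinger and
Kullback--Leibler distances between $\sqrt nZ_n$ and $G_n$ vanish when
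$pq/n\to0$ and stay away from zero when $pq/n\to\sigma>0$. We give a short
proof that uses neither the formula for the density of $Z_n$ nor any
information on eigenvalues. The first half is an induction on $pq$ in which
one row is deleted. The second half is a mean and variance computation for
one statistic, valid for all shapes at once. The argument is non-asymptotic
and shows that the Hellinger distance has order $\min\{1,pq/n\}$ whenever
$pq\ge2$. The same variance bound gives a short proof of Jiang and Ma's
threshold $pq^2=o(n)$ for the Euclidean distance.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Gamma_n=(\gamma_{ij})$ be drawn from the Haar probability measure on the
orthogonal group $O(n)$. For integers $p=p_n$ and $q=q_n$ between $1$ and $n$,
keep the first $p$ rows and the first $q$ columns of $\Gamma_n$ and call the
result $Z_n$. We compare $\sqrt nZ_n$ with a $p\times q$ matrix $G_n$ of
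independent $N(0,1)$ variables.

The total variation distance between the two was shown to vanish by Diaconis
and Freedman \cite{DF} for $q=1$ and $p=o(n)$, by Diaconis, Eaton and
Lauritzen \cite{DEL} for $p,q=o(n^{1/3})$, and by Jiang \cite{J} for
$p,q=o(n^{1/2})$. Jiang and Ma \cite{JM} found the sharp condition $pq=o(n)$,
and showed that it also governs the Hellinger and Kullback--Leibler distances.
Stewart \cite{Ste} independently proved its sufficiency for total variation.
Chen, Ma, Xie and Yao \cite{CMXY} later computed the asymptotics of the
relative Fisher information, which gives another proof of sufficiency through
the logarithmic Sobolev inequality. Related entropy estimates for other
ensembles appear in \cite{MS,SMG,Z}.

The proofs in \cite{JM,Ste,CMXY} all start from the density of $Z_n$, a
multiple of $\det(I_q-z'z)^{(n-p-q-1)/2}$. They expand functions of the
eigenvalues of $z'z$ far enough to see the large terms cancel. The proof of
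sharpness in \cite{JM} also separates three regimes of $(p,q)$, finds the
limit law of the likelihood ratio in each, and joins the regimes by a
subsequence argument.

We replace these computations by two observations about the rows of $\Gamma_n$.

(1) Given its first row, the rest of $Z_n$ is a linear image of a corner of
$\Gamma_{n-1}$. The Kullback--Leibler distance is therefore additive, up to
a small error, when a row is split off. Since rows and columns can be
exchanged, induction reduces the problem to a single entry.

(2) The Gram matrices of two disjoint groups of rows are independent for $G_n$.
For $Z_n$ they are negatively correlated, because the contributions of all $n$
rows add up to the identity. Two moments suffice to detect this once $pq$
has order $n$.

We use the normalizations of \cite{JM}. If probability measures $\mu$ and
$\nu$ have densities $f$ and $g$ with respect to some common measure, put
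\[
\|\mu-\nu\|_{\rm TV}=\int|f-g|,\qquad
H^2(\mu,\nu)=\frac12\int(\sqrt f-\sqrt g)^2,\qquad
\KL(\mu\|\nu)=\int f\log\frac fg .
\]
The bound $(\sqrt f-\sqrt g)^2\le|f-g|$ and Pinsker's inequality give
\begin{equation}\label{compare}
2H^2(\mu,\nu)\le\|\mu-\nu\|_{\rm TV}\le\sqrt{2\KL(\mu\|\nu)}.
\end{equation}
Parts (i) and (ii) below form the main theorem of \cite{JM}. We obtain them
from two explicit inequalities.

\begin{thm}\label{thm1}
Let $1\le p,q\le n$, and write $\mu_n$ and $\nu_n$ for the laws of
$\sqrt nZ_n$ and $G_n$. Let $d_n$ be any one of $\|\mu_n-\nu_n\|_{\rm TV}$,
$H(\mu_n,\nu_n)$ and $\KL(\mu_n\|\nu_n)$.
\begin{itemize}
\item[(i)] If $pq/n\to0$, then $d_n\to0$. In fact, whenever $n>p+q+3$,
\begin{equation}\label{upper}
\KL(\mu_n\|\nu_n)\le3\Big(\frac{pq}{n-p-q-3}\Big)^2 .
\end{equation}
\item[(ii)] If $pq/n\to\sigma\in(0,\infty)$, then $\liminf_{n\to\infty}d_n>0$.
In fact, whenever $pq\ge2$,
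\begin{equation}\label{lower}
H(\mu_n,\nu_n)\ge\frac1{2000}\min\Big\{1,\frac{pq}n\Big\}.
\end{equation}
\end{itemize}
\end{thm}

The second theorem of \cite{JM} concerns a particular coupling, which is also
studied in \cite{GPV}. Let $Y_n$ be an $n\times n$ matrix of independent
$N(0,1)$ variables with columns $y_1,\dots,y_n$. Their Gram--Schmidt
orthonormalization $\gamma_1,\dots,\gamma_n$ gives the columns of a Haar
distributed matrix $\Gamma_n$. Write $Y_{p\times q}$ and $\Gamma_{p\times q}$
for the upper-left $p\times q$ corners, and $\|\cdot\|$ for the Euclidean
(Hilbert--Schmidt) norm.

\begin{thm}\label{thm2}
Let $1\le p,q\le n$ and $\Delta_n=\|\sqrt n\,\Gamma_{p\times q}-Y_{p\times q}\|$.
Then $\E\Delta_n^2\le pq(q+1)/n$, so $\Delta_n\to0$ in probability if
$pq^2/n\to0$. If instead $pq^2/n\to\sigma\in(0,\infty)$, then
$\liminf_{n\to\infty}P(\Delta_n\ge\epsilon)>0$ for all
$0<\epsilon<\sqrt{\sigma/2}$.
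\end{thm}

\medskip
\noindent\textbf{Remarks and future questions}

\smallskip
\textbf{A}. Table \ref{tab} compares the ingredients of the two proofs. No
result of \cite{JM} is used here. Apart from textbook facts, we quote only
Stam's inequality for one real random variable. Even this is needed only for
the rate in \eqref{upper}; see the note after the proof of (i).

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lp{6.6cm}p{5.1cm}@{}}
\toprule
statement & Jiang and Ma \cite{JM} & this paper\\
\midrule
Theorem \ref{thm1}(i) &
density of $Z_n$, Stirling expansion, mixed Haar moments up to degree six &
deletion of a row, entropy of a single entry\\[3pt]
Theorem \ref{thm1}(ii) &
three regimes, central limit theorems for Wishart traces, extreme eigenvalues &
one statistic, Lemma \ref{lem:var}, Paley--Zygmund inequality\\[3pt]
Theorem \ref{thm2} &
two regimes, mixed Haar moments, a martingale &
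triangular Gram--Schmidt factor, Lemma \ref{lem:var}\\
\bottomrule
\end{tabular}
\smallskip
\caption{Ingredients of the proofs.}\label{tab}
\end{table}

\textbf{B}. Several of our tools are borrowed. The decomposition
\eqref{split} is classical. It is the probabilistic form of the substitution
with which Hua \cite{Hua} integrates over matrix balls; see also \cite{EM}.
Unitary versions were recently used to approximate the product $ZZ^{\mathsf T}$
of a corner and its transpose by Shou, Gorshkov, Galitski and Miller
\cite{SGGM}, and by Zhao \cite{Z}, who deletes one column at a time and
telescopes in total variation. Induction on rows through the chain rule for
entropy is the method of Bubeck and Ganguly \cite{BG} for Wishart matrices.
Inequality \eqref{CS} is a standard device in statistics, and Section
\ref{sec:thm2} rests on Bartlett's decomposition \cite{Ba}. What we have not
seen elsewhere is the recursion \eqref{rec} with its two-way induction, and
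the statistic \eqref{stat}.

\textbf{C}. The orders in \eqref{upper} and \eqref{lower} match. If
$2\le pq\le n/6$, then $p+q+3\le3pq\le n/2$, so
$\KL(\mu_n\|\nu_n)\le12(pq/n)^2$. Recall that $2H^2\le\KL$ and $H\le1$. It
follows that $\KL(\mu_n\|\nu_n)$ has order $(pq/n)^2$ in this range, and that
$H(\mu_n,\nu_n)$ has order $\min\{1,pq/n\}$ whenever $pq\ge2$. An asymptotic
upper bound of this order already follows from \cite{CMXY}.

\textbf{D}. The longer arguments of \cite{JM} produce limit laws as
by-products, and ours do not. Also, \eqref{compare} and \eqref{lower} bound
the total variation distance from below only by a multiple of $(pq/n)^2$ when
$pq/n$ is small. It would be interesting to reach the order $pq/n$ with a
bounded version of \eqref{stat}.

\medskip
Theorem \ref{thm1} is proved in Section \ref{sec:thm1} and Theorem \ref{thm2}
in Section \ref{sec:thm2}. Each section begins with the lemmas it needs.

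\section{Proof of Theorem \ref{thm1}}\label{sec:thm1}

\subsection{Preliminary Results}\leavevmode

\smallskip
\noindent\textbf{Notation}. (a) Vectors are columns, $A'$ is the transpose of
$A$, and $\langle A,B\rangle=\tr(A'B)$.

(b) A random vector $X$ has \emph{finite entropy} if it has a Lebesgue density
$f$ and $\log f(X)$ is integrable. We then set $h(X)=-\E\log f(X)$.

(c) To display the dimensions, we write $Z_{n,p,q}$ for $Z_n$ and $D_n(p,q)$
for $\KL(\mu_n\|\nu_n)$. Since $\E\|\sqrt nZ_{n,p,q}\|^2=pq$, the quantity
$D_n(p,q)$ is finite exactly when $Z_{n,p,q}$ has finite entropy, and then
\begin{equation}\label{entropy}
D_n(p,q)=\frac{pq}2\log\frac{2\pi e}n-h(Z_{n,p,q}).
\end{equation}

We shall use three elementary facts.
\begin{itemize}
\item[\textbf{F1})] The transpose $\Gamma_n'$ is Haar distributed, so
$D_n(p,q)=D_n(q,p)$. Given the first $k$ rows of $\Gamma_n$, the other rows
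are a uniformly distributed orthonormal basis of the orthogonal complement.

\item[\textbf{F2})] If $g$ is a standard Gaussian vector, then $g/\|g\|$ is
uniform on the sphere and independent of $\|g\|$, and $\Var(g'Mg)=2\|M\|^2$
for symmetric $M$. A chi-square variable satisfies $\E(\chi^2_m)^{-1}=1/(m-2)$
for $m>2$, and $\E(\chi^2_m)^{-2}=1/[(m-2)(m-4)]$ for $m>4$.

\item[\textbf{F3})] Let $\eta$ be $g_1^2-1$ or $g_1g_2$, where $g_1,g_2$ are
independent $N(0,1)$ variables. Then $(\E\eta^2,\E\eta^4)$ is $(2,60)$ or
$(1,9)$. Hence a sum $S$ of $k$ independent copies of $\eta$ satisfies
$\E S^4=k\E\eta^4+3k(k-1)(\E\eta^2)^2\le15(\E S^2)^2$.
\end{itemize}

The first lemma is the inductive step for (i).

\begin{lem}\label{lem:rec}
If $p\ge2$ and $n>p+q$, then
\begin{equation}\label{rec}
D_n(p,q)\le D_n(1,q)+D_{n-1}(p-1,q)+\frac{(p-1)\,q(q+2)}{2n(n-q-2)} .
\end{equation}
\end{lem}

\begin{proof}
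We may assume that the right side is finite. Split the matrix formed by the
first $q$ columns of $\Gamma_n$ into its first row $\theta'$ and the remaining
$(n-1)\times q$ matrix $W$. Then $W'W=A^2$, where
\[
A=(I_q-\theta\theta')^{1/2},\qquad \det A=(1-\|\theta\|^2)^{1/2}>0\quad\text{a.s.}
\]
Thus $W=QA$, where $Q$ has orthonormal columns. Multiply $\Gamma_n$ on the
left by $\operatorname{diag}(1,O)$, with $O$ an independent Haar matrix in
$O(n-1)$. This preserves the law of $\Gamma_n$, fixes $\theta$, and replaces
$Q$ by $OQ$. Given $\Gamma_n$, the matrix $OQ$ has the law of the first $q$
columns of $O$. Therefore
\begin{equation}\label{split}
Z_{n,p,q}\overset{d}{=}\begin{pmatrix}\theta'\\ \widetilde ZA\end{pmatrix},
\qquad\text{where $\widetilde Z\overset{d}{=}Z_{n-1,p-1,q}$ is independent of $\theta$.}
\end{equation}

By \textbf{F2}), $\|\theta\|^2/(1-\|\theta\|^2)$ is distributed as a ratio
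$\chi^2_q/\chi^2_{n-q}$ of independent variables. Hence
\begin{equation}\label{logdet}
0\le-\E\log(1-\|\theta\|^2)\le\E\frac{\|\theta\|^2}{1-\|\theta\|^2}=\frac q{n-q-2}.
\end{equation}
Let $f_1$ and $f_2$ be the densities of $\theta$ and $\widetilde Z$. The matrix
$A$ acts on each of the $p-1$ rows of $\widetilde Z$, so the pair
$(\theta,\widetilde ZA)$ has density $f_1(\theta)f_2(wA^{-1})(\det A)^{-(p-1)}$
at $(\theta,w)$. Taking logarithms and expectations, we see that $Z_{n,p,q}$
has the finite entropy
\[
h(Z_{n,p,q})=h(Z_{n,1,q})+h(Z_{n-1,p-1,q})+\frac{p-1}2\,\E\log(1-\|\theta\|^2).
\]
By \eqref{entropy}, this says that
\[
D_n(p,q)=D_n(1,q)+D_{n-1}(p-1,q)
+\frac{p-1}2\Big[q\log\Big(1-\frac1n\Big)-\E\log(1-\|\theta\|^2)\Big].
\]
By \eqref{logdet}, the bracket is at most
$-\frac qn+\frac q{n-q-2}=\frac{q(q+2)}{n(n-q-2)}$.
\end{proof}

The induction starts from a single entry. Here we use Stam's inequality
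\cite{Stam} in the following form. If a real random variable $X$ has a
compactly supported $C^1$ density $f$, and $J=\E[(\log f)'(X)^2]$ is finite,
then $h(X)\ge\frac12\log(2\pi e/J)$.

\begin{lem}\label{lem:one}
If $n\ge6$, then $D_n(1,1)\le\dfrac3{n(n-5)}$.
\end{lem}

\begin{proof}
The density of $\gamma_{11}$ is $c_n(1-t^2)_+^{(n-3)/2}$ for a constant $c_n$.
The variable $F=\gamma_{11}^2/(1-\gamma_{11}^2)$ is distributed as a ratio
$\chi^2_1/\chi^2_{n-1}$ of independent variables. By \textbf{F2}),
\[
J=(n-3)^2\,\E(F+F^2)=(n-3)\Big(1+\frac3{n-5}\Big)=n+\frac6{n-5}.
\]
Now \eqref{entropy} and Stam's inequality give
$D_n(1,1)\le\frac12\log(J/n)\le3/[n(n-5)]$.
\end{proof}

The last lemma is the only variance estimate for Haar matrices that we need.

\begin{lem}\label{lem:var}
Let $u_1,\dots,u_N$ be a uniformly distributed orthonormal basis of an
$N$-dimensional subspace $V$ of $\R^n$. For every symmetric $n\times n$ matrix
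$M$ and every $k\le N$,
\[
\Var\Big(\sum_{l=1}^ku_l'Mu_l\Big)\le\frac{2k\|M\|^2}{N^2}.
\]
\end{lem}

\begin{proof}
Compressing $M$ to $V$ does not increase its norm, so assume $V=\R^N=\R^n$.
The variables $\xi_l=u_l'Mu_l$ are exchangeable and have the constant sum
$\tr M$. Hence $\Cov(\xi_i,\xi_j)\le0$ for $i\ne j$, and the variance in
question is at most $k\Var\xi_1$. Realize $u_1$ as $g/\|g\|$. By \textbf{F2}),
$N\xi_1=\E(g'Mg\mid u_1)$, and so $N^2\Var\xi_1\le\Var(g'Mg)=2\|M\|^2$.
\end{proof}

\subsection{The Proof of Theorem \ref{thm1}}
The two parts are independent of each other.

\begin{proof}[Proof of (i) of Theorem \ref{thm1}]
Fix an integer $m\ge1$. We show by induction on $pq$ that
\begin{equation}\label{ind}
D_n(p,q)\le\frac{3p^2q^2}{m^2}\qquad\text{for all }n\ge p+q+3+m .
\end{equation}
Lemma \ref{lem:one} covers $pq=1$. If $pq>1$, we may assume $p\ge2$ by
\textbf{F1}). The induction hypothesis applies to $D_n(1,q)$ and to
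$D_{n-1}(p-1,q)$. Since $q(q+2)\le3q^2$, Lemma \ref{lem:rec} gives
\[
D_n(p,q)\le\frac{3q^2}{m^2}\Big[1+(p-1)^2+\frac{p-1}2\Big]\le\frac{3p^2q^2}{m^2}.
\]
This proves \eqref{ind}, and $m=n-p-q-3$ yields \eqref{upper}. If $pq/n\to0$,
then $p+q\le pq+1=o(n)$. Thus $D_n(p,q)\to0$, and \eqref{compare} takes care
of the other two distances.
\end{proof}

\noindent\emph{Note.} For convergence alone, Stam's inequality can be avoided.
Log-convexity of the gamma function shows that
$c_n=\Gamma(\frac n2)/[\sqrt\pi\,\Gamma(\frac{n-1}2)]\le\sqrt{(n-1)/(2\pi)}$.
Also $\E\log(1-\gamma_{11}^2)\le-1/n$. Hence \eqref{entropy} gives
$D_n(1,1)\le\frac12\log(1-\frac1n)+\frac3{2n}\le\frac1n$ for $n\ge3$. The same
induction then proves \eqref{ind} with $pq/m$ added to the right side.

\begin{proof}[Proof of (ii) of Theorem \ref{thm1}]
If $pq/n\to\sigma>0$, then $pq\ge2$ for large $n$. By \eqref{compare}, it is
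therefore enough to prove \eqref{lower}. Transposing if necessary, assume
$p\ge2$. Put
\[
k=\lfloor p/2\rfloor\ge\frac p3,\qquad N=n-k\ge\frac n2,\qquad
\rho=\frac{kq}N\ge\frac{pq}{3n}.
\]
For a $p\times q$ matrix with rows $x_1',\dots,x_p'$, form the centered Gram
matrices
\[
B=\sum_{l=1}^k(x_lx_l'-I_q),\qquad C=\sum_{l=k+1}^{2k}(x_lx_l'-I_q).
\]
Let $\Omega=\{\|B\|^2\ge kq^2/2\}$. Set $M=qB/\|B\|^2$ on $\Omega$ and $M=0$
elsewhere. Then $M$ depends only on the first $k$ rows, and $\|M\|^2\le2/k$.
Our statistic is
\begin{equation}\label{stat}
T=\Big\langle M,\;C+\frac kNB\Big\rangle=\langle M,C\rangle+\rho\,\mathbf 1_\Omega .
\end{equation}

\emph{The moments of $T$ under $\mu_n$.} Let $u_1',\dots,u_n'$ be the rows of
$\Gamma_n$. For every $l\le n$, let $x_l$ consist of the first $q$ coordinates
of $\sqrt n\,u_l$. The columns of $\Gamma_n$ are orthonormal, so
$\sum_{l=1}^nx_lx_l'=nI_q$, that is,
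\[
\sum_{l=k+1}^n(x_lx_l'-I_q)=-B .
\]
Condition on $u_1,\dots,u_k$. By \textbf{F1}), the $N$ terms of this sum are
exchangeable. Hence $C$ has conditional mean $-(k/N)B$, and $T$ has conditional
mean zero. Apply Lemma \ref{lem:var} to the basis $u_{k+1},\dots,u_n$ and the
matrix $nM$ padded with zeros. It bounds the conditional variance of $T$ by
$2kn^2\|M\|^2/N^2\le16$. Thus
\begin{equation}\label{haar}
\E_{\mu_n}T=0,\qquad\E_{\mu_n}T^2\le16 .
\end{equation}

\emph{The moments of $T$ under $\nu_n$.} Now $B$ and $C$ are independent.
Given $B$, the variable $\langle M,C\rangle$ has mean zero and variance
$2k\|M\|^2\le4$. Next, $\E\|B\|^2=kq(q+1)$. By \textbf{F3}) and the
Cauchy--Schwarz inequality, $\E B_{ij}^2B_{rs}^2\le15\,\E B_{ij}^2\,\E B_{rs}^2$
for any two entries of $B$. Summing gives $\E\|B\|^4\le15(\E\|B\|^2)^2$, and
the Paley--Zygmund inequality yields
\[
\nu_n(\Omega)\ge P\Big(\|B\|^2\ge\frac12\E\|B\|^2\Big)
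\ge\frac{(\E\|B\|^2)^2}{4\,\E\|B\|^4}\ge\frac1{60}.
\]
Thus
\begin{equation}\label{gauss}
\E_{\nu_n}T=\rho\,\nu_n(\Omega)\ge\frac\rho{60},\qquad\E_{\nu_n}T^2\le4+\rho^2 .
\end{equation}

\emph{Comparison.} Let $f$ and $g$ be the densities of $\mu_n$ and $\nu_n$ with
respect to $\mu_n+\nu_n$. Write $g-f=(\sqrt g-\sqrt f)(\sqrt g+\sqrt f)$. The
Cauchy--Schwarz inequality and the bound $(\sqrt f+\sqrt g)^2\le2(f+g)$ give
\begin{equation}\label{CS}
\E_{\nu_n}T-\E_{\mu_n}T\le2H(\mu_n,\nu_n)\big(\E_{\mu_n}T^2+\E_{\nu_n}T^2\big)^{1/2}.
\end{equation}
Let $\tau=\min\{1,pq/n\}$, so that $\rho\ge\tau/3$. From \eqref{haar},
\eqref{gauss} and \eqref{CS},
\[
H(\mu_n,\nu_n)\ge\frac1{120\sqrt{1+20/\rho^2}}
\ge\frac\tau{120\sqrt{181}}\ge\frac\tau{2000}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec:thm2}

\subsection{Auxiliary Results}
Let $R$ be the $q\times q$ matrix with entries $r_{ij}=\gamma_i'y_j$. It is
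upper triangular, and $Y_{p\times q}=\Gamma_{p\times q}R$. Consequently,
\begin{equation}\label{factor}
\Delta_n=\|\Gamma_{p\times q}K\|,\qquad\text{where }K=\sqrt n\,I_q-R .
\end{equation}

\begin{lem}\label{lem:K}
The matrix $K$ is independent of $\Gamma_n$, and $\E\|K\|^2\le q(q+1)$. If
$q^2=O(n)$, then $\E\|K\|^2\ge(\frac12-o(1))q^2$ and $\E\|K\|^4=O(q^4)$ as
$n\to\infty$.
\end{lem}

\begin{proof}
For $O\in O(n)$, replacing $Y_n$ by $OY_n$ preserves its law, fixes $R$, and
turns $\Gamma_n$ into $O\Gamma_n$. Averaging over $O$ proves the independence.

Conditioning on $y_1,\dots,y_{j-1}$ shows that $r_{ij}\sim N(0,1)$ for $i<j$,
and that $r_{jj}^2\sim\chi^2_m$ with $m=n-j+1$. Since $r_{jj}\ge0$,
\[
|K_{jj}|\le\frac{|n-r_{jj}^2|}{\sqrt n}=\frac{|(j-1)-(r_{jj}^2-m)|}{\sqrt n}.
\]
Using \textbf{F3}) for the fourth moment, we get
\[
\E K_{jj}^2\le\frac{(j-1)^2+2m}n\le j+1,\qquad
\E K_{jj}^4\le\frac{8(q^4+60n^2)}{n^2}.
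\]
Column $j$ therefore contributes at most $2j$ to $\E\|K\|^2$, so
$\E\|K\|^2\le q(q+1)$.

Suppose now that $q^2=O(n)$. The entries of $K$ then have bounded fourth
moments, so $\E\|K\|^4\le q^2\sum_{i,j}\E K_{ij}^4=O(q^4)$. For the lower
bound, let $a_m$ and $b_m$ be independent copies of $\sqrt{\chi^2_m}$. By the
central limit theorem, $a_m-b_m=(a_m^2-b_m^2)/(a_m+b_m)$ converges weakly to
$N(0,1)$ as $m\to\infty$. Since $m>n-q\to\infty$, Fatou's lemma gives
\[
\E K_{jj}^2\ge\Var r_{jj}=\tfrac12\E(a_m-b_m)^2\ge\tfrac12-o(1)
\]
uniformly in $j\le q$. The entries above the diagonal contribute $q(q-1)/2$ to
$\E\|K\|^2$, and the claim follows.
\end{proof}

\subsection{The Proof of Theorem \ref{thm2}}
It remains to apply Lemma \ref{lem:var} once more.

\begin{proof}[Proof of Theorem \ref{thm2}]
Pad $KK'$ with zeros to an $n\times n$ matrix $M$. Then $\tr M=\|K\|^2$ and
$\|M\|\le\|K\|^2$. By \eqref{factor}, $\Delta_n^2=\sum_{l=1}^pu_l'Mu_l$, where
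$u_1',\dots,u_n'$ are the rows of $\Gamma_n$. These rows are independent of $K$,
and $\E u_lu_l'=I_n/n$. Conditioning on $K$ and using Lemma \ref{lem:var} with
$N=n$, we obtain
\[
\E\Delta_n^2=\frac pn\,\E\|K\|^2,\qquad
\E\Delta_n^4\le\frac{p^2+2p}{n^2}\,\E\|K\|^4 .
\]
Lemma \ref{lem:K} now gives $\E\Delta_n^2\le pq(q+1)/n$. If
$pq^2/n\to\sigma\in(0,\infty)$, then $q^2=O(n)$, and the same lemma gives
$\liminf\E\Delta_n^2\ge\sigma/2$ and $\E\Delta_n^4=O(1)$. By the
Cauchy--Schwarz inequality,
\[
\E\Delta_n^2\le\epsilon^2+\big(\E\Delta_n^4\cdot P(\Delta_n\ge\epsilon)\big)^{1/2}.
\]
For $\epsilon^2<\sigma/2$ this forces $\liminf P(\Delta_n\ge\epsilon)>0$.
\end{proof}

\end{document}
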